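# Translating π-Calculus FCPs to Safe Petri Nets without Storing Names

Claude

*Autonomous unpublished manuscript*

**Abstract.** Khomenko, Meyer and Hüchting showed that every finite control π-calculus process has a bisimilar safe Petri net of polynomial size. We give a short, self-contained proof of their theorem. Our net stores no names, only one bit for each pair of variables, which says whether the two are equal. A small optimisation lowers their cubic size bound to a quadratic one.

## 1. Introduction

A client that receives the address of a server can talk to a partner it did not know before. Systems that rewire themselves in this way are commonly modelled in the π-calculus. When the number of sequential components is fixed, they fall into the fragment of *finite control processes* (FCPs) [2]. One way to verify an FCP is to translate it into a safe low-level Petri net (PN), for which mature tools exist. The obstacle is that an FCP may create unboundedly many names during a run.

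Khomenko, Meyer and Hüchting [7] proved that such a translation is possible with polynomial overhead and up to bisimilarity. This paper obtains their theorem from a simpler translation.

### 1.1. A simpler translation

Let $F$ be an FCP with $n$ threads. Let $m$ be the total size of the threads' code, where a defining equation is counted once for each thread that can call it. Thus $m\le\|F\|$ if the threads share no equations, which is the normal form used in [7], and $m\le n\|F\|$ in general. The result of [7] is a safe PN of size $O(m^3)$ that follows the control flow of $F$ and is weakly bisimilar to $F$. When observed only between completed reactions, it is strongly bisimilar to $F$.

Most of the work in [7] arises because variables receive concrete values from a finite pool. The values have to be recycled, which requires reference counters and lists of forgotten variables. The proof maintains invariants that tie markings to substitutions, and it rearranges firing sequences in which the bookkeeping of several threads is interleaved.

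Three observations let us omit all of this.

1. An FCP is a register machine that copies names, creates fresh ones and tests for equality. A register that is no longer needed may keep its old content.
2. Such a machine needs only the Boolean matrix of equalities between its registers. Copying a name copies a row of the matrix, and **creating a name clears a row**. Nothing is allocated, so nothing has to be freed.
3. A net can update a row bit by bit while holding a lock. The update is deterministic, so there are no interleavings to consider.

The proof then consists of one lemma relating the process to the machine and one relating the machine to the net. It gives the size bound and both bisimulation results of [7], with no preprocessing beyond the renaming of bound names and formal parameters. In addition:

- the size can be reduced to $O(m^2)$ (Sect. 7);
- polyadic synchronisation and match/mismatch guards are handled without false deadlocks (Sect. 8).

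The lock has a price. Our net performs reactions one after another, whereas the net of [7] lets independent ones overlap. The theorem concerns transition systems and is unaffected, but the difference may matter to partial-order model checkers. We make no claim about performance in practice.

### 1.2. Related work

Earlier translations of FCPs into low-level nets, such as that of Meyer, Khomenko and Strazny [8], can be exponentially large. The idea of giving each thread its own copy of the equations comes from that paper. From [7] we take the separation of the control flow from a store of substitutions, and the formulation of correctness through stable markings.

The introduction of [7] also sketches an indirect route: simulate the FCP by a space-bounded Turing machine, and the machine by a safe net [4]. The machine is not given there, and no bisimulation is claimed for it. To obtain one, it remains to program an interpreter for reactions and prove it correct. The interpreter must also commit to a reaction in a single step, since silently discarding alternatives does not preserve weak bisimilarity. The resulting net would follow the control flow of the interpreter rather than that of $F$.

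The ingredients of our proof are known in other settings. History-dependent automata [10] and Tzevelekos's fresh-register automata [11] represent processes by automata with local names or registers. That only equalities between names matter underlies Dam's name partitions [2] and the abstract states of Demri and Lazić [3]. Goel et al. [5] encode equality logic with one Boolean variable per pair of variables, and updating such variables along assignments is an instance of predicate abstraction [6].

Closest to our representation is that of Chen, Wang and Yen [1]. They describe configurations of register automata by equality matrices, and find successors by testing candidate matrices for consistency. Our contribution is to observe that updating the matrix in place, under a conventional lock, yields the theorem of [7] directly.

## 2. Basic notions

### 2.1. Petri nets

A PN $N=(P,T,A,M_0)$ has places $P$, transitions $T$, arcs $A\subseteq(P\times T)\cup(T\times P)$ and an initial marking $M_0:P\to\mathbb N$. Its size is $|P|+|T|+|A|+|M_0|$. A transition is enabled when each of its input places holds a token. Firing it removes a token from each input place and adds one to each output place. It *reads* a place that is both an input and an output. The net is *safe* if no reachable marking has two tokens on a place. The reachable markings with the firing relation form the transition system $\mathcal T(N)$.

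The transitions of our nets are divided into *visible* and *silent* ones. A marking is *stable* if it enables no silent transition. For stable $M$ and $M'$ we write $M\Rightarrow M'$ if some firing sequence with exactly one visible transition leads from $M$ to $M'$. The reachable stable markings with $\Rightarrow$ form the *stable transition system* $\mathcal T_{\rm st}(N)$.

### 2.2. Finite control processes

We use the calculus of [7]. Over an infinite set of names, prefixes, threads and FCPs are given by

$$
\pi::=\bar a\langle b\rangle \;\big|\; x(y)\;\big|\;\tau,\qquad
S::=K\lfloor\tilde a\rfloor\;\big|\;\textstyle\sum_{k\in I}\pi_k.S_k\;\big|\;\nu r.S,\qquad
F::=\nu\tilde r.(S_1\mid\dots\mid S_n).
$$

Sums are finite and $\mathbf 0$ is the empty sum. Each identifier $K$ has a defining equation $K(\tilde f):=S$ with distinct formal parameters $\tilde f$. Equations that no thread can call are discarded. The size $\|F\|$ is the number of symbols in $F$ and its equations.

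Inputs and restrictions bind names, and substitutions avoid capture. A name is *public* if it is free in $F$, or free in the body of an equation without being one of its parameters. As usual, public names never serve as bound names or formal parameters, and no name is bound twice in the specification.

*Structural congruence* $\equiv$ is the least congruence that includes α-conversion, makes parallel composition associative and commutative with unit $\mathbf 0$, and satisfies

$$
\nu r.\mathbf 0\equiv\mathbf 0,\qquad \nu r.\nu s.P\equiv\nu s.\nu r.P,\qquad \nu r.(P\mid Q)\equiv P\mid\nu r.Q\quad(r\text{ not free in }P).
$$

In particular, unused restrictions can be dropped. The *reaction relation* is the least relation that is closed under parallel composition, restriction and $\equiv$ and contains the axioms

$$
\begin{array}{ll}
\text{(Tau)}&\tau.S+\dots\;\to\;S,\\
\text{(Const)}&K\lfloor\tilde a\rfloor\;\to\;S\{\tilde a/\tilde f\}\quad\text{if }K(\tilde f):=S,\\
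\text{(React)}&(\bar a\langle b\rangle.S+\dots)\mid(a(y).T+\dots)\;\to\;S\mid T\{b/y\}.
\end{array}
$$

The transition system $\mathcal T(F)$ has the congruence classes of the processes reachable from $F$ as states, and reactions as steps.

We call a sum or a call a *head*. Every thread has the form $\nu\tilde r.G$ with $G$ a head and $\tilde r$ possibly empty. We write $\mathrm{cl}(P)$ for $P$ with all its non-public free names restricted. The following property of Milner's standard form [9] is well known and is also used in [7]. We include the argument for completeness.

**Lemma 2.1.** *Let $G_1,\dots,G_n$ be heads. Up to $\equiv$, the successors of $\mathrm{cl}(G_1\mid\dots\mid G_n)$ are the processes $\mathrm{cl}(Q)$, where $Q$ arises from $G_1\mid\dots\mid G_n$ by applying one axiom, in place, to one or two components.*

*Proof.* These processes are successors by the closure rules. For the converse, take any process $P$, rename its unguarded restrictions apart and move them to the front. This gives $\nu\tilde r.(H_1\mid\dots\mid H_k)$ with heads $H_j$. Let $D(P)$ be the set of congruence classes obtained by applying an axiom to one or two of the $H_j$.

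A law of $\equiv$ changes this form only by reordering, renaming bound names, adding or removing $\mathbf 0$ or an unused restriction, or replacing a continuation by a congruent one. None of these changes $D(P)$. Induction on the derivation of $P\to P'$ now shows that the class of $P'$ lies in $D(P)$. ∎

## 3. Principles of the translation

### 3.1. Representation of substitutions

Let $R$ be a finite set of *registers*. A *valuation* $\rho$ maps $R$ to names. There are two kinds of *assignment*:

- $u\leftarrow v$, for registers $u\ne v$, stores $\rho(v)$ in $u$;
- $u\leftarrow *$ stores in $u$ an arbitrary name outside the range of $\rho$.

A *program* is a sequence of assignments. We abbreviate componentwise sequences by $\tilde u\leftarrow\tilde v$ and $\tilde u\leftarrow *$.

The *equality matrix* of $\rho$ has one bit $E(u,w)=E(w,u)$ for each pair of distinct registers. The bit is $1$ iff $\rho(u)=\rho(w)$. We also use the constants $E(w,w)=1$ and $E(*,w)=0$. An assignment $u\leftarrow v$ of either kind, with $v\in R\cup\{*\}$, then changes the matrix by

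$$
E(u,w):=E(v,w)\qquad\text{for all }w\in R\setminus\{u\}.\tag{1}
$$

Indeed, afterwards $u$ holds either the value of $v$ or a name that no other register holds, and the other registers are unchanged.

Every bit written in (1) involves $u$, and no bit read in (1) does. **The bit assignments can therefore be executed one at a time.** Their outcome does not depend on which fresh name was chosen.

### 3.2. Representation of the control flow

Thread $i$ keeps the current value of its name $x$ in a register $x^i$, and a token marks its current head. A reaction is one visible transition. It moves the tokens of the participating threads and, for a communication, tests one bit of the matrix. It also takes the lock, which is returned once silent transitions have brought the matrix up to date.

### 3.3. Example

Consider $K\lfloor p\rfloor\mid p(x).p(y).\mathbf 0$ with $K(f):=\nu r.\bar f\langle r\rangle.K\lfloor f\rfloor$. The first call copies $p^1$ to $f^1$ and executes $r^1\leftarrow *$. Now $E(f^1,p^2)=1$, so the threads can communicate, and $x^2\leftarrow r^1$ sets $E(x^2,r^1)$ to $1$.

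The second call executes $r^1\leftarrow *$ again, which resets this bit. The second communication executes $y^2\leftarrow r^1$ and thereby copies the $0$ to $E(y^2,x^2)$. The matrix records that the two received names differ, although neither was ever stored.

## 4. Definition of the translation

Fix $F=\nu\tilde r.(S_1\mid\dots\mid S_n)$. The *code* $C_i$ of thread $i$ consists of $S_i$ and the equations that it can call, directly or indirectly. Put $m=\sum_i\|C_i\|$.

### 4.1. Construction of the register machine

**Configurations.** The set $R$ contains a register $x^i$ for each thread $i$ and each name $x$ in $C_i$. It also contains *buffers* $\beta_1,\dots,\beta_m$, so $|R|\le 2m$. A valuation $\rho$ gives thread $i$ the substitution $\rho_i:x\mapsto\rho(x^i)$. The *locations* of thread $i$ are the occurrences of heads in $C_i$. Locations of different threads are regarded as distinct.

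A *configuration* $c=(G_1,\dots,G_n;\rho)$ consists of one location of each thread and a valuation with $\rho(p^i)=p$ whenever $p$ is public. Hence the range of $\rho$ contains every public name. The configuration stands for

$$
\mathrm{proc}(c)=\text{the congruence class of }\ \mathrm{cl}(G_1\rho_1\mid\dots\mid G_n\rho_n).
$$

The initial configuration $c_0$ has the locations $G_i$ given by $S_i=\nu\tilde r_i.G_i$, and the valuation $\rho(x^i)=x$. By scope extrusion, $\mathrm{proc}(c_0)$ is the class of $F$.

**Rules.** The machine has three kinds of rule. Below, $G'$ and $H'$ are heads.

- *Silent prefix.* For each location $G$ of thread $i$ and each of its summands $\tau.\nu\tilde r.G'$, a rule moves thread $i$ from $G$ to $G'$. Its program is
$$\tilde r^{\,i}\leftarrow *.$$

- *Call.* For each location $G=K\lfloor\tilde a\rfloor$ of thread $i$ with $K(\tilde f):=\nu\tilde r.G'$, a rule moves thread $i$ from $G$ to $G'$. With $\tilde\beta$ the first $|\tilde a|$ buffers, its program is
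$$\tilde\beta\leftarrow\tilde a^{\,i};\quad\tilde f^{\,i}\leftarrow\tilde\beta;\quad\tilde r^{\,i}\leftarrow *.$$
The buffers are used because $\tilde a$ and $\tilde f$ may overlap.

- *Communication.* Let $G$ and $H$ be locations of threads $i\ne j$. For each summand $\bar a\langle b\rangle.\nu\tilde r.G'$ of $G$ and each summand $x(y).\nu\tilde s.H'$ of $H$, a rule moves the two threads from $G,H$ to $G',H'$. It has the *guard* $a^i=x^j$ and the program
$$y^j\leftarrow b^i;\quad\tilde r^{\,i}\leftarrow *;\quad\tilde s^{\,j}\leftarrow *.$$

A rule $t$ is *enabled* in $c$ if its source locations occur in $c$ and its guard, if any, holds in the valuation of $c$. We then write $c\xrightarrow{t}c'$ for every $c'$ obtained by moving the threads and running the program. At least one such $c'$ exists, as there are infinitely many names. It is a configuration, since no program writes to the register of a public name.

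### 4.2. Construction of $N(F)$

The net has a place for each location and a lock place $\mathit{idle}$. Each bit $E(u,w)$ has two places, $[u=w]$ for the value $1$ and $[u\ne w]$ for the value $0$.

For each rule $t$, expand its program by (1) into a list of $\ell\ge0$ bit assignments. Each has the form $e:=e'$, where $e$ is a bit and $e'$ is a different bit or a constant. Add new places $q_0,\dots,q_{\ell-1}$, put $q_\ell=\mathit{idle}$, and add the following transitions.

- One **visible** transition, also called $t$. It consumes tokens from $\mathit{idle}$ and the source locations, and produces tokens on $q_0$ and the target locations. If the rule has a guard $u=w$, the transition reads $[u=w]$.
- For the $h$-th bit assignment $e:=e'$, one **silent** transition for each possible pair of values $d$ of $e$ and $d'$ of $e'$. It moves a token from $q_{h-1}$ to $q_h$, and a token from the $d$-place of $e$ to the $d'$-place of $e$. Unless $e'$ is a constant, it reads the $d'$-place of $e'$.

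We call $q_0,\dots,q_\ell$ together with these silent transitions the *chain* of the program.

For a configuration $c$, the marking $M_c$ has one token on $\mathit{idle}$, one on each location of $c$, and one on the place of each bit that gives its value in $c$. The initial marking of $N(F)$ is $M_{c_0}$.

## 5. Size of the resulting net

There are $O(m)$ rules for silent prefixes and calls, each with $O(m)$ assignments. There are at most $m^2$ communication rules. Each has one copying assignment, and one further assignment for each restriction between its prefixes and their target heads. A given restriction follows at most one prefix in this way, and that prefix takes part in at most $m$ rules. In total there are $O(m^2)$ rules and $O(m^2)$ assignments.

An assignment expands into fewer than $2m$ bit assignments. Each of these costs one place and at most four transitions with at most six arcs each. The locations and the matrix take $O(m^2)$ places. Hence $N(F)$ has size $O(m^3)$, and it can be written down in polynomial time.

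## 6. Correctness of the translation

### 6.1. Bisimulation

For weak bisimilarity, reactions of $F$ and visible transitions of $N(F)$ count as the same observable action, and silent transitions are unobservable.

**Theorem 6.1.** *For every FCP $F$, the net $N(F)$ is safe, has size $O(m^3)$ and has no infinite silent run. There is a map $\varphi$ from its reachable markings to the states of $\mathcal T(F)$, sending the initial marking to the class of $F$, such that:*

*(a) the pairs $(\varphi(M),M)$ with $M$ stable form a strong bisimulation between $\mathcal T(F)$ and $\mathcal T_{\rm st}(N(F))$;*

*(b) all pairs $(\varphi(M),M)$ form a weak bisimulation between $\mathcal T(F)$ and $\mathcal T(N(F))$.*

Parts (a) and (b) are the two bisimulation theorems of [7], stated for our net. There, as here, a stable marking has every thread at a head with no bookkeeping under way, and a step $\Rightarrow$ contains exactly one transition that represents a reaction. We prove the theorem after two lemmas.

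### 6.2. Bisimulation proof

The first lemma relates the process to the machine.

**Lemma 6.2.** *For every configuration $c$, the successors of $\mathrm{proc}(c)$ are exactly the classes $\mathrm{proc}(c')$ with $c\xrightarrow{t}c'$ for some rule $t$.*

*Proof.* Let $c=(G_1,\dots,G_n;\rho)$. A substitution preserves the shape of a head. Prefixes $\bar a\langle b\rangle$ in $G_i$ and $x(y)$ in $G_j$ acquire the same channel exactly when $\rho(a^i)=\rho(x^j)$. So the ways of applying an axiom to $G_1\rho_1\mid\dots\mid G_n\rho_n$ correspond to the rules enabled in $c$.

Fix such a rule $t$, and let $Q$ be the result of the corresponding axiom. By Lemma 2.1, it suffices to show that $\mathrm{proc}(c')$ is the class of $\mathrm{cl}(Q)$ whenever $c\xrightarrow{t}c'$. The program of $t$ first copies names and then creates fresh ones.

**Copying.** Let $\rho'$ be the valuation after the copying assignments. If thread $k$ moves, let $T_k$ be its continuation $\nu\tilde r.G'$ or $\nu\tilde s.H'$ from the rule. Otherwise let $T_k=G_k$. Up to α-conversion,

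$$
Q=T_1\rho'_1\mid\dots\mid T_n\rho'_n.\tag{2}
$$

To see this, note that $\rho'_k=\rho_k$ unless thread $k$ is a receiver or a caller. For a receiver $j$, the substitution $\rho'_j$ is $\rho_j$ changed to send $y$ to $\rho_i(b)$, as (React) prescribes. For a caller $i$, the substitution $\rho'_i$ sends $\tilde f$ to $\rho_i(\tilde a)$ and fixes the public names. The body has no other free names, so this is what (Const) prescribes.

**Creating.** Suppose $T_k=\nu r.T$, and let $z$ be any name outside the range of $\rho'$. That range contains all public names and all free names of (2). We may therefore α-convert $r$ to $z$ and move $\nu z$ to the front, where it is absorbed by $\mathrm{cl}$. So replacing $T_k$ by $T$ while executing $r^k\leftarrow *$ preserves the class of $\mathrm{cl}(T_1\rho'_1\mid\dots\mid T_n\rho'_n)$. Doing this for each remaining assignment in turn leads from the class of $\mathrm{cl}(Q)$ to $\mathrm{proc}(c')$. ∎

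The second lemma relates the machine to the net.

**Lemma 6.3.** *Let $c$ and $c'$ be configurations.*

*(i) The transitions enabled at $M_c$ are exactly the visible transitions of the rules enabled in $c$.*

*(ii) If $c\xrightarrow{t}c'$, then firing $t$ at $M_c$ starts a finite silent run that ends in $M_{c'}$. Each marking on this run has at most one token per place, and each but the last enables exactly one transition.*

*(iii) If $M_c=M_{c'}$, then $\mathrm{proc}(c)=\mathrm{proc}(c')$.*

*Proof.* (i) A silent transition needs a token on a chain place other than $\mathit{idle}$, and $M_c$ has none. A visible transition needs $\mathit{idle}$, which is marked, and otherwise tests precisely the source locations and the guard of its rule.

(ii) Firing $t$ moves the location tokens to those of $c'$, and the token on $\mathit{idle}$ to $q_0$. While that token is on $q_{h-1}$ with $h\le\ell$, only transitions of the $h$-th bit assignment can be enabled. Each bit has exactly one token on its two places, so exactly one of these transitions is enabled. It performs the bit assignment, again leaves one token per bit, and marks $q_h$. After $\ell$ steps $\mathit{idle}$ is marked, and by (1) the bits form the equality matrix of $c'$.

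(iii) The two configurations have the same locations, and their valuations $\rho,\rho'$ have the same equality matrix. Hence $\rho(u)\mapsto\rho'(u)$ is a well-defined bijection between their ranges. It fixes every public name, so the two processes differ only by a renaming of the names that $\mathrm{cl}$ restricts. ∎

*Proof of Theorem 6.1.* The size was bounded in Sect. 5. By Lemma 6.3(i) and (ii) and induction on firing sequences, every reachable marking $M$ has at most one token per place and has a unique maximal silent run. This run is finite and ends in $M_c$ for a configuration $c$ reachable from $c_0$. Moreover, an unstable $M$ enables no visible transition.

Put $\varphi(M)=\mathrm{proc}(c)$. This is well defined by Lemma 6.3(iii), and it is a state of $\mathcal T(F)$ by Lemma 6.2. The initial marking is sent to the class of $F$, and silent steps preserve $\varphi$.

(a) A reachable stable marking has the form $M_c$. By Lemma 6.3, its $\Rightarrow$-successors are the markings $M_{c'}$ with $c\xrightarrow{t}c'$ for some $t$. By Lemma 6.2, their images under $\varphi$ are exactly the successors of $\varphi(M_c)$. This gives both directions of the bisimulation.

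(b) A silent step of the net preserves $\varphi$ and is matched by no step of the process. A visible step $M\to M'$ starts at a stable marking and extends silently to a step $\Rightarrow$, so $\varphi(M)\to\varphi(M')$ by (a). Conversely, to match a reaction of $\varphi(M)$, the net completes the silent run from $M$ and then takes the step $\Rightarrow$ supplied by (a). ∎

## 7. Optimisation of the translation

The cubic term arises because every rule has a chain of its own. It disappears when chains are shared like subroutines.

**Proposition 7.1.** *Theorem 6.1 also holds for a net of size $O(m^2)$.*

*Proof.* In the communication rules, replace $y^j\leftarrow b^i$ by $\beta_1\leftarrow b^i;\ y^j\leftarrow\beta_1$. The proof of Lemma 6.2 is unaffected. Every program is now a concatenation of between one and four, possibly empty, *blocks* from the following list:

- $\beta_1\leftarrow b^i$ for each output prefix, and $y^j\leftarrow\beta_1$ for each input prefix;
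- $\tilde\beta\leftarrow\tilde a^{\,i}$ for each call, and $\tilde f^{\,i}\leftarrow\tilde\beta$ for each equation in $C_i$;
- $\tilde r^{\,i}\leftarrow *$ for the restrictions in front of each location.

These blocks contain $O(m)$ assignments in total. Build one chain for each block $B$, from a new place $\mathit{in}_B$ to a new place $\mathit{out}_B$, the two being equal if $B$ is empty. These chains have total size $O(m^2)$.

A rule with blocks $B_1,\dots,B_k$ gets its own *return places* $w_1,\dots,w_k$ instead of a chain. Its visible transition marks $\mathit{in}_{B_1}$ and $w_1$ instead of $q_0$. For each $h\le k$, a silent transition consumes tokens from $\mathit{out}_{B_h}$ and $w_h$. It marks $\mathit{in}_{B_{h+1}}$ and $w_{h+1}$ if $h<k$, and $\mathit{idle}$ if $h=k$. This costs $O(1)$ for each of the $O(m^2)$ rules.

While $\mathit{idle}$ is empty, exactly one chain place and one return place are marked. So the silent run is again deterministic and executes the program of the rule. Lemma 6.3 and the theorem follow as before. ∎

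## 8. Extensions

The net of Sect. 7 accommodates three common extensions of the calculus.

**Polyadic communication.** Prefixes $\bar a\langle\tilde b\rangle$ and $x(\tilde y)$ of equal arity yield a rule whose copying part is $\tilde\beta\leftarrow\tilde b^{\,i};\ \tilde y^{\,j}\leftarrow\tilde\beta$.

**Polyadic synchronisation.** If the channels are tuples $\tilde a$ and $\tilde x$ of equal length, the guard is the conjunction of the equalities $a_k^i=x_k^j$.

**Match and mismatch.** Suppose a summand of thread $i$ carries conditions $[x=y]$ or $[x\ne y]$ and can be used only when they hold. We add $x^i=y^i$ or $x^i\ne y^i$ to the guard of every rule that uses the summand. A condition comparing a name with itself is evaluated during the translation.

In each case the visible transition reads one place for each literal of its guard. The enabled rules still correspond to the applicable axioms, so the proofs carry over. The whole guard is tested in one step, and therefore the false deadlocks that accompany the stepwise tests of [7] do not arise. Each prefix takes part in at most $m$ rules, so the guards need $O(m^2)$ arcs and the net remains quadratic.

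## 9. Conclusions

The polynomial translation of FCPs to safe PNs needs neither a pool of names nor reference counting. It suffices to record which variables are equal, because passing and creating a name are then the same operation (1) on a row of bits. This gives a short proof of the theorem of [7] and a quadratic bound on the size of the net.

We have not implemented the translation. Whether the smaller size bound and the absence of interchangeable fresh names make up for the lock in model checking is a question for experiments.
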